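# Ermakov's Toy and the Existence and Size of Complete Symmetry Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leach, Karasu, Nucci and Andriopoulos represented the complete symmetry group of a pair of Ermakov–Pinney equations by five symmetries, four of them nonlocal. We specify the same system by four symmetries which are local and rational, and $n\ge2$ copies of the equation by $2n$. The group acts freely and transitively on the motions, as Krause's definition demands, and no transitive group is smaller. We then solve Krause's existence problem for generalised symmetries. For any smooth system of $n\ge 2$ second-order equations, a Lie group can be realised as a complete symmetry group if and only if it is diffeomorphic to the manifold of motions. Finally we show that the customary number $2n+1$ is the exact minimum for transitive algebras of point symmetries. Without transitivity the exact minimum for point symmetries is $\lceil\sqrt{8n}\,\rceil$. The corresponding numbers are found for every order $k\ge2$.

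## 1 Introduction

The equation $\ddot x+\omega^2(t)x=x^{-3}$ was introduced by Ermakov [1] in 1880. Seventy years later Pinney [2] expressed its general solution through solutions of the linear oscillator. Its Lie point symmetries form the algebra $sl(2,\mathbb R)$, and systems built from it have become test cases for the question of how far symmetries determine equations.

Krause [3] made this question precise in his study of the Kepler problem. His definition, as reported in [4], asks two things of a *complete symmetry group*:

1. the group acts freely and transitively on the manifold of motions;
2. no other equations of motion are invariant under its action.

Krause recovered the Kepler equations, up to the gravitational constant, from eight symmetries of which three are nonlocal. He left open whether every Newtonian system has a complete symmetry group. Nucci [5] obtained his symmetries by reduction of order. Leach, Nucci and Cotsakis [4] treated a nonintegrable equation and proposed that all ordinary differential equations can be defined by symmetries.

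Later work concentrated on the second condition and on the number of symmetries required. The studies [6, 7] led to the numbers $k+1$ for a scalar equation of order $k$ and $2n+1$ for $n$ equations of the second order. Equations characterised by their point symmetries were studied by Manno, Oliveri, Saccomandi and Vitolo [8], who give sufficient conditions in terms of the rank of the prolonged algebra.

Our starting point is the system

$$\ddot x_i=\frac1{x_i^3},\qquad x_i>0,\qquad i=1,\dots,n. \tag{1}$$

The case $n=1$ is treated in [9]. The case $n=2$ is the superintegrable toy of Leach, Karasu, Nucci and Andriopoulos [10]. They gave a representation with five symmetries, in agreement with the rule of $2n+1$, and concluded that nonlocal symmetries are needed. Arunaye [11] continued the calculation of such symmetries for the toy and related Ermakov systems.

This paper has three parts.

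- In Sections 2 and 3 we give an explicit complete symmetry group of (1) of dimension $2n$, for every $n\ge2$. It uses no nonlocal symmetry, leaves no constant undetermined and satisfies both of Krause's conditions.
- In Section 4 we show that neither integrability nor the special form of (1) is needed. For an arbitrary system with $n\ge2$, every transitive action on the motions satisfies the second condition after a generic conjugation.
- In Section 5 we find the least dimension of an algebra of point symmetries which specifies a system, both with and without transitivity.

## 2 The toy and its manifold of motions

We first fix the terminology for a general system

$$\ddot x=F(t,x,v),\qquad v=\dot x, \tag{2}$$

on an open set $U\subset\mathbb R\times\mathbb R^n\times\mathbb R^n$. All functions are real and $C^\infty$.

An operator $\tau\partial_t+\eta\cdot\partial_x$ with coefficients depending on $(t,x,v)$ is equivalent, as a symmetry, to $Q\cdot\partial_x$ with $Q=\eta-\tau v$ [12, Chapter 5]. We identify it with $Q$. For any system $\ddot x=f(t,x,v)$ put

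$$D_f=\partial_t+v\cdot\partial_x+f\cdot\partial_v,\qquad Q^f=Q\cdot\partial_x+(D_fQ)\cdot\partial_v .$$

The system *admits* the generalised symmetry $Q$ if

$$D_f^2Q=f_xQ+f_vD_fQ, \tag{3}$$

or equivalently $[D_f,Q^f]=0$. Thus $Q$ solves the linearised equations along every solution.

A vector field which commutes with $D_f$ and has no $\partial_t$ component equals $Q^f$, where $Q$ is its $x$ component. Hence a system which admits $Q$ and $\tilde Q$ also admits

$$\{Q,\tilde Q\}_f=Q^f\tilde Q-\tilde Q^fQ. \tag{4}$$

For $n\ge2$ this bracket depends in general on $f$. Sections 3 and 4 both rest on that dependence.

A set of symmetries of (2) *specifies* (2) if every system $\ddot x=f$ which is defined on an open subset of $U$ and admits them has $f=F$ there.

A *manifold of motions* of (2) is a $2n$-dimensional manifold $S$ with a surjective submersion $\pi:U\to S$ whose fibres are the maximal solution curves. If all solutions are defined at a common time, $S$ is the set of initial data. Every system has a manifold of motions $S\cong\mathbb R^{2n}$ after restriction to a flow box.

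With $c=\pi(t,x,v)$ we may use $(t,c)$ as coordinates on $U$. The general solution is $x=X(t,c)$, $v=X_t(t,c)$, and the linear map

$$(X_c,X_{tc}):T_cS\to\mathbb R^n\times\mathbb R^n$$

is invertible. In these coordinates $D_F=\partial_t$. The symmetries of (2) therefore correspond bijectively to the vector fields $V$ on $S$ through

$$Q_V=X_c\,V(c), \tag{5}$$

and $\{Q_V,Q_W\}_F=Q_{[V,W]}$. This correspondence is classical; see [13] for a recent account of dynamical symmetries as transformations of the solution space.

Every smooth action of a Lie group on $S$ thus has a unique realisation by symmetries (5). We call the action a *complete symmetry group* if it is free and transitive and these symmetries specify (2). Any transitive group, however it is realised, has dimension at least $2n$.

For (1) the general solution is

$$x_i^2=a_i+\frac{(t-b_i)^2}{a_i},\qquad a_i>0,\quad b_i\in\mathbb R, \tag{6}$$

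where

$$E_i=v_i^2+\frac1{x_i^2},\qquad a_i=\frac1{E_i},\qquad b_i=t-\frac{x_iv_i}{E_i}.$$

So $S$ is a product of $n$ half-planes. In (6), $x_i$ depends on $t$ only through $t-b_i$ and is homogeneous of degree $\frac12$ in $(t,a_i,b_i)$. Consequently (5) gives the correspondences

$$-\partial_{b_i}\ \longleftrightarrow\ v_i\partial_{x_i},\qquad -a_i\partial_{a_i}-b_i\partial_{b_i}\ \longleftrightarrow\ \left(tv_i-\tfrac12x_i\right)\partial_{x_i}. \tag{7}$$

## 3 Complete symmetry group of the toy

The symmetries (7) treat each equation separately. We couple them cyclically, with indices taken modulo $n$.

**Theorem 1.** *For $n\ge2$ the $2n$ symmetries*

$$\Gamma_i=v_i\partial_{x_i},\qquad \Delta_i=\left(tv_i-\tfrac12x_i\right)\partial_{x_i}+\frac{v_{i+1}}{(1+E_i)E_{i+1}}\,\partial_{x_{i+1}} \tag{8}$$

*generate a complete symmetry group of (1). Its algebra is the direct sum of $n$ copies of the two-dimensional non-Abelian algebra $A_2$.*

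The coefficients in (8) are rational and have no singularity in the domain of (1). The group contains the time translations, since $\sum\Gamma_i$ is equivalent to $-\partial_t$. For the toy of [10] we have four symmetries with the algebra $A_2\oplus A_2$.

*Proof.* We verify the two conditions in turn.

**The action.** By (7) the operators (8) are the symmetries which correspond to

$$-\partial_{b_i},\qquad -a_i\partial_{a_i}-b_i\partial_{b_i}-\frac{a_ia_{i+1}}{1+a_i}\,\partial_{b_{i+1}}.$$

In the global coordinates $a_i$ and $\hat b_i=b_i-a_i\log(1+a_{i-1})$ these fields become

$$-\partial_{\hat b_i},\qquad -a_i\partial_{a_i}-\hat b_i\partial_{\hat b_i}.$$

They generate the transformations $(a_i,\hat b_i)\mapsto(\alpha_ia_i,\alpha_i\hat b_i+\beta_i)$ with $\alpha_i>0$ and $\beta_i\in\mathbb R$. This action on $S$ is free and transitive and has the stated algebra.

**The specification.** Suppose that $\ddot x=f$ admits (8) on an open set, and write $D=D_f$. Fix $i$, and put $l=i+1\ne i$ and $\psi=1/(1+E_i)$.

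The field $\Gamma_i^f=v_i\partial_{x_i}+f_i\partial_{v_i}$ annihilates functions of $(x_l,v_l)$ and satisfies $\Gamma_i^f\psi=D\psi$. It commutes with $D$, so $\Gamma_i^fD^r\psi=D^{r+1}\psi$ for every $r$. Define

$$Z_r=(D^r\psi)\,\frac{v_l}{E_l}\,\partial_{x_l}.$$

Then (4) gives

$$\{\Gamma_i,\Delta_i\}_f=-\Gamma_i+Z_1,\qquad \{\Gamma_i,Z_r\}_f=Z_{r+1}.$$

Hence the system $\ddot x=f$ admits $Z_1$, $Z_2$ and $Z_3$.

Take an arc of a solution of this system on which $v_l\ne0$. By the $l$th component of (3), the three functions $(D^r\psi)v_l/E_l$, $r=1,2,3$, solve the same scalar equation

$$\ddot q=\frac{\partial f_l}{\partial x_l}\,q+\frac{\partial f_l}{\partial v_l}\,\dot q$$

along the arc. They are therefore linearly dependent. After division by $v_l/E_l$ we see that $\psi(t)$ satisfies a nontrivial linear equation with constant coefficients. We conclude:

> $(*)$ On every solution arc with $v_l\neq0$, the function $1/(1+E_i)$ is the restriction of an entire function of $t$.

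The local flow of $\Delta_i^f$ fixes $t$ and commutes with $D$. It carries a short arc $x(t)$ with $v_l\ne0$ into solution arcs $x(t;\theta)$, which also have $v_l\neq0$ when $\theta$ is small. Their $i$th components satisfy $\partial_\theta x_i=t\partial_tx_i-\frac12x_i$. On a smaller interval it follows that

$$x_i(t;\theta)=e^{-\theta/2}x_i(e^\theta t),\qquad E_i(t;\theta)=e^\theta E(e^\theta t),$$

where $E(t)$ is the value of $E_i$ on the original arc.

By $(*)$, for each small $\theta$ there is an entire function $G_\theta$ such that

$$G_\theta(t)\left(1+e^\theta E(t)\right)=1 \tag{9}$$

on a real interval. The case $\theta=0$ extends $E$ to the meromorphic function $1/G_0-1$ on $\mathbb C$. Then (9) holds on $\mathbb C$ by the identity theorem, and so $E$ omits all the values $-e^{-\theta}$ with $\theta$ small. By Picard's theorem a nonconstant meromorphic function on $\mathbb C$ omits at most two values. Hence $E$ is constant.

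Thus $0=DE_i=2v_i(f_i-x_i^{-3})$ wherever $v_l\ne0$. By continuity $f_i=x_i^{-3}$ everywhere, and $i$ was arbitrary. ∎

## 4 The method of generic conjugation

The group of Theorem 1 is the obvious action (7) conjugated by the change from $b_i$ to $\hat b_i$. We now show that such a conjugation is available for every system and every transitive action.

**Theorem 2.** *Let $n\ge2$ and let (2) have a manifold of motions $S$. Let $\mathfrak g$ be a finite-dimensional Lie algebra of vector fields on $S$ which spans every tangent space. Then there is a residual, and hence dense, set of diffeomorphisms $\phi$ of $S$, in the Whitney $C^\infty$ topology, for which the symmetries $Q_V$, $V\in\phi^*\mathfrak g$, specify (2).*

**Corollary.** *For $n\ge2$, a Lie group $G$ can be realised as a complete symmetry group of (2) if and only if $G$ is diffeomorphic to $S$.*

Indeed, a free and transitive action identifies $G$ with $S$. Conversely, transport the left translations of $G$ to $S$ and conjugate them by a diffeomorphism from Theorem 2.

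The proof of the theorem has three steps. We show that a solution of a second invariant system, which consists of $n$ functions of $t$, must satisfy $2n$ differential equations determined by $\phi$. We show next that these equations can be varied freely by varying $\phi$. A count of dimensions then excludes all such solutions for generic $\phi$.

### 4.1 Conditions along a curve

Fix a basis of $\mathfrak g$. For a diffeomorphism $\phi$, or a germ of one, we call the pull-backs of the basis elements the *generators*.

Let $x(t)$ be any curve with $(t,x,\dot x)\in U$, and put

$$c(t)=\pi(t,x,\dot x),\qquad h(t)=\ddot x-F(t,x,\dot x).$$

Differentiation of $x=X(t,c)$ and $\dot x=X_t(t,c)$ gives

$$X_c\dot c=0,\qquad X_{tc}\dot c=h. \tag{10}$$

The space $N=\ker X_c$ has dimension $n$, and $X_{tc}$ maps it isomorphically onto $\mathbb R^n$. Where $h\ne0$, the vector $\dot c$ is a nonzero element of $N$.

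For $V,W\in\phi^*\mathfrak g$ define along the curve

$$q_V=X_cV,\qquad p_V=\dot q_V-X_{tc}V.$$

Let $\Lambda_V\in N$ be the vector with $X_{tc}\Lambda_V=p_V$, and put

$$\omega_{VW}=\partial_cQ_W\,(V+\Lambda_V)-\partial_cQ_V\,(W+\Lambda_W). \tag{11}$$

The vector $V+\Lambda_V$ has $x$ component $q_V$ and $v$ component $\dot q_V$. If the curve solves $\ddot x=f$, this vector is therefore $Q_V^f$, and $\omega_{VW}$ is the value of $\{Q_V,Q_W\}_f$ along the curve.

Where $h\neq0$ we also define the symmetric tensor

$$T_{VW}=W\cdot\Lambda_V-V\cdot\Lambda_W\ \in\ \mathrm{Sym}^2\!\left(T_cS/\mathbb R\dot c\right).$$

A *configuration* consists of a germ of a curve at $t_0$ with $h(t_0)\ne0$, a germ of a diffeomorphism $\phi$ at $c(t_0)$, generators $V_1,\dots,V_{2n}$ independent at $c(t_0)$, and further data of one of two kinds. Each kind defines a function $R(t)$ with values in $\mathbb R^{2n}$.

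**(A)** The data are indices $i\ne j$ with $h_i(t_0)\ne0$. The components of $R$ are

$$h_i\,(p_{V_a})_j-h_j\,(p_{V_a})_i,\qquad a=1,\dots,2n.$$

**(B)** The data are generators $V,W_1,W_2$ such that $T_{VW_1}$ and $T_{VW_2}$ are independent at $t_0$, and a constant $2\times(2n+2)$ matrix $C$ of rank two. Here $R$ is the pair of linear combinations, with the rows of $C$ as coefficients, of the $\mathbb R^n$-valued functions

$$q_{V_1},\ \dots,\ q_{V_{2n}},\ \omega_{VW_1},\ \omega_{VW_2}. \tag{12}$$

**Lemma 1.** *If $\phi^*\mathfrak g$ does not specify (2), then some germ of $\phi$ belongs to a configuration with $R\equiv0$.*

*Proof.* Let $\ddot x=f$ admit the symmetries, with $f\ne F$ at some point. Take a solution arc of this system on which $h\neq0$.

If $p_V$ is parallel to $h$ along the whole arc for every generator $V$, any point of the arc gives a configuration (A) with $R\equiv0$.

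Otherwise there are $t_0$ and a generator $V$ for which $p_V(t_0)$ is not parallel to $h(t_0)$. By (10), $\Lambda_V\notin\mathbb R\dot c$ at $t_0$. Consider the linear map $W\mapsto T_{VW}(t_0)$ on $\phi^*\mathfrak g$. For $W$ in its kernel we have

$$W\cdot\Lambda_V=V\cdot\Lambda_W$$

in the symmetric algebra of $T_cS/\mathbb R\dot c$, which is a polynomial ring. By unique factorisation the class of $W(c)$ is zero or is proportional to that of $V(c)$ or of $\Lambda_W$. Hence

$$W(c)\in\operatorname{span}\{V(c),\dot c\}\cup N.$$

The values at $c$ of the elements of the kernel form a subspace. It lies in the union of two subspaces, and so in one of them. Both have dimension at most $n$. Since $\phi^*\mathfrak g$ spans $T_cS$, the kernel has codimension at least $n\ge2$. Thus there are generators $W_1,W_2$ with $T_{VW_1}$ and $T_{VW_2}$ independent at $t_0$.

Choose generators $V_1,\dots,V_{2n}$ independent at $c(t_0)$. By (3) and (4), the $2n+2$ functions (12) solve the linearisation of $\ddot x=f$ along the arc. Its solution space has dimension $2n$, so the functions satisfy two independent linear relations. These give $C$ and a configuration (B) with $R\equiv0$. ∎

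### 4.2 Variation of the conjugating map

Let $\xi$ be a vector field near $c(t_0)$. We replace $\phi$ by $\phi\circ\exp(\varepsilon\xi)$, keep the curve and $C$ fixed, and write $\delta$ for the derivative at $\varepsilon=0$. In a chart,

$$\delta V=[\xi,V]=V'\xi-\xi'V,$$

where primes denote Jacobian matrices. All variations are linear in $\xi$.

**Lemma 2.** *In any configuration, every germ at $t_0$ of a function with values in $\mathbb R^{2n}$ equals $\delta R$ for some $\xi$.*

*Proof.* Since $\dot c\ne0$, there are coordinates $(s,y)\in\mathbb R\times\mathbb R^{2n-1}$ on $S$ in which $c(t)=(t,0)$. We use two kinds of variation.

First let vectors $A_1(t),\dots,A_{2n}(t)$ be given along the curve. The $V_a$ form a frame, so the equations

$$MV_a=V_a'\xi_0-A_a,\qquad a=1,\dots,2n,$$

determine a matrix $M(t)$ as an affine function of a vector $\xi_0(t)$. Solve the linear differential equation $\dot\xi_0=M\dot c$ and set

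$$\xi(s,y)=\xi_0(s)+M(s)(0,y).$$

On the curve $\xi=\xi_0$ and $\xi'=M$, so that $\delta V_a=A_a$ there. As $X_c$ is onto, the variations $\delta q_{V_a}=X_cA_a$ can be prescribed arbitrarily.

If instead we take $A_a\in N$, then $\delta q_{V_a}=0$, and $\delta p_{V_a}=-X_{tc}A_a$ can be prescribed arbitrarily. Since $h$ is fixed and $h_i\ne0$, this proves the lemma in case (A).

Secondly let $\sigma(t)$ be a symmetric bilinear map on $T_{c(t)}S$, with values in the same space, such that $\sigma(\dot c,\cdot)=0$. Set

$$\xi(s,y)=-\tfrac12\,\sigma(s)\big((0,y),(0,y)\big).$$

On the curve $\xi=0$, $\xi'=0$ and $\xi''=-\sigma$. For every $W\in\phi^*\mathfrak g$ we then have, on the curve,

$$\delta W=0,\qquad (\delta W)'=\sigma(W,\cdot).$$

Hence $q_W$, $p_W$ and $\Lambda_W$ do not vary, while $\delta(\partial_cQ_W)=X_c\,\sigma(W,\cdot)$. From (11) and the symmetry of $\sigma$,

$$\delta\omega_{VW}=X_c\big(\sigma(W,\Lambda_V)-\sigma(V,\Lambda_W)\big)=X_c\,\sigma(T_{VW}).$$

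In case (B) the tensors $T_{VW_1}$ and $T_{VW_2}$ are independent near $t_0$. A smooth $\sigma(t)$ can therefore be chosen to give arbitrary $\delta\omega_{VW_1}$ and $\delta\omega_{VW_2}$.

We prescribe the $\delta q_{V_a}$ with a variation of the first kind, and then correct the two $\delta\omega$ with one of the second kind. In this way all the functions (12) receive arbitrary variations. As $C$ has rank two, so does $R$. ∎

### 4.3 Proof of Theorem 2

There are finitely many types of configuration, according to the kind (A) or (B) and the choice of indices and basis elements. Fix one type.

The value $R(t)$ depends smoothly on $t$, the 2-jet of $x$ at $t$, the 2-jet of $\phi$ at $c(t)$, and $C$. The conditions which define a configuration are open conditions on these data.

Let $J=J^{10}(S,S)$ be the manifold of 10-jets of maps of $S$ into itself. Let $e=\dim J-2n$ be the dimension of the space of jets with a given source. The data

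$$\left(t_0,\ x(t_0),\dots,x^{(10)}(t_0),\ j^{10}\phi(c(t_0)),\ C\right)$$

of configurations of the fixed type, with $C$ omitted in case (A), form a manifold $\mathcal M$ with

$$\dim\mathcal M\le(1+11n)+e+(4n+4).$$

The derivatives $R(t_0),\dots,R^{(8)}(t_0)$ define a smooth map $\mathcal M\to\mathbb R^{18n}$. By Lemma 2 it is a submersion. Its zero set $Z$ is therefore empty or a manifold with

$$\dim Z\le e+5-3n<e. \tag{13}$$

Let $g:Z\to J$ be the projection to the jet of $\phi$. By Lemma 1 it suffices to show that, for a residual set of diffeomorphisms, no 10-jet of $\phi$ lies in $g(Z)$. This follows from (13) by the usual proof of Thom's transversality theorem [14, Chapter II], which we recall.

Cover $Z$ by countably many compact sets $K$ such that the sources of the jets in $g(K)$ lie in one chart and their targets lie in one chart. The maps $\phi$ whose jets avoid the compact set $g(K)$ form an open set.

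To see that this set is dense, take any $\phi$. Consider those sources of $g(K)$ which $\phi$ sends to targets of $g(K)$. They form a compact set. In the two charts replace $\phi$ by $\phi+\chi P$, where $\chi$ is a compactly supported cut-off equal to one on a neighbourhood $O$ of that set and $P$ is a polynomial map of degree at most 10.

For small $P$ the sources outside $O$ still miss the targets. At a source in $O$, the equation $j^{10}(\phi+P)=g(z)$ determines $P$ as a smooth function of $z\in Z$. The space of the polynomials $P$ has dimension $e>\dim Z$, so the excluded $P$ form a set of measure zero. This proves density.

Finally, $C^\infty(S,S)$ is a Baire space in the Whitney topology, and the diffeomorphisms form an open subset of it [15, Chapter 2]. The intersection over all $K$ and all types gives the required residual set. ∎

### 4.4 Examples

The Corollary makes existence a question about the manifold $S$ alone.

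- Every system with $n\ge2$ has, on a flow box around any point, the Abelian complete symmetry group $\mathbb R^{2n}$.
- If $n\geq2$, $F$ is defined everywhere and the solutions exist for all time, then $S=\mathbb R^{2n}$ and the same holds globally. Every simply connected solvable group of dimension $2n$ serves equally well. This covers motion in any smooth potential on $\mathbb R^n$ which is bounded below, whether or not the motion is chaotic.
- In the spatial Kepler problem the motions with nonzero angular momentum exist for all time. Gram–Schmidt orthogonalisation of the initial position and velocity gives $S\cong SO(3)\times\mathbb R^3$. These motions therefore have a six-dimensional complete symmetry group, which fixes the gravitational constant as well.
- For planar motion in the potential $|x-a|^{-2}+|x-b|^{-2}$, $a\ne b$, conservation of energy shows that the solutions exist for all time. Here $S$ is the product of $\mathbb R^2$ and a twice punctured plane. Its fundamental group is not Abelian, whereas that of a Lie group is. No Lie group acts freely and transitively on $S$, so this Newtonian system has no global complete symmetry group.

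## 5 Point symmetries and the rule of $2n+1$

We now consider point symmetries $Y=\tau(t,x)\partial_t+\eta(t,x)\cdot\partial_x$ of a system of $n\ge1$ equations of any order $k\ge2$,

$$x^{(k)}=F(z),\qquad z=(t,x,\dot x,\dots,x^{(k-1)}). \tag{14}$$

Specification has the same meaning as before, among systems of order $k$. Put

$$\mu(n,k)=\min_{1\le m\le n}\left(km+\left\lceil\frac nm\right\rceil\right).$$

**Theorem 3.** *Let $\mathfrak g$ be a finite-dimensional Lie algebra of point symmetries which specifies (14).*

*(a) One has $\dim\mathfrak g\ge\mu(n,k)$. The bound is attained for $n$ copies of any scalar homogeneous linear equation of order $k$.*

*(b) If $\mathfrak g$ is also transitive on the motions, then $\dim\mathfrak g\ge kn+1$. This bound is attained for every homogeneous linear system.*

For $k=2$ and an integer $r$, the inequality $2m+\lceil n/m\rceil\le r$ means $n\le m(r-2m)$. The largest value of $m(r-2m)$ over the integers $m$ is $\lfloor r^2/8\rfloor$. Hence

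$$\mu(n,2)=\left\lceil\sqrt{8n}\,\right\rceil .$$

Thus the isotropic oscillator needs exactly 4 point symmetries in two dimensions and exactly 20 in fifty dimensions, where the rule of $2n+1$ gives 5 and 101. For $n=1$ we recover the number $k+1$ of [6].

*Proof.* With $Y$ associate

$$\lambda_Y=\tau_t+\tau_x\dot x,\qquad A_Y=\eta_x-\dot x\,\tau_x,$$

a scalar and an $n\times n$ matrix. The coefficients of the extension of $Y$ satisfy

$$\eta^{(j+1)}=\frac{d\eta^{(j)}}{dt}-\lambda_Yx^{(j+1)},\qquad \eta^{(0)}=\eta.$$

By induction $\eta^{(j)}$ involves derivatives of order at most $j$, and

$$\frac{\partial\eta^{(j)}}{\partial x^{(j)}}=A_Y-j\lambda_Y,\qquad j\ge1. \tag{15}$$

In particular $\eta^{(k)}$ is affine in $x^{(k)}$. If (14) admits $Y$, the system $x^{(k)}=F+h$ therefore admits $Y$ if and only if

$$Y^{[k-1]}h=(A_Y-k\lambda_Y)h. \tag{16}$$

**The bounds are attained.** Let $u_1,\dots,u_k$ be a basis of solutions of the scalar linear equation, and let $1\le m\le n$. With the convention $x_i=0$ for $i>n$, consider the symmetries

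$$u_j(t)\,\partial_{x_\alpha}\quad(1\le j\le k,\ 1\le\alpha\le m),\qquad H_\beta=\sum_{\alpha=1}^m x_{\beta m+\alpha}\,\partial_{x_\alpha}\quad\left(0\le\beta<\left\lceil\tfrac nm\right\rceil\right).$$

We have $[H_0,Y]=-Y$ for each other member $Y$ of the list, and the remaining brackets vanish. The list thus spans a Lie algebra of dimension $km+\lceil n/m\rceil$.

The Wronskian of the $u_j$ does not vanish. So (16) for the first family says that $h$ is independent of $x_1,\dots,x_m$ and their derivatives. Then $H_\beta^{[k-1]}h=0$, and (16) for $H_\beta$ gives $h_{\beta m+\alpha}=0$. Hence $h=0$.

For (b) we use the familiar algebra of the $kn$ solution symmetries and $x\cdot\partial_x$ (cf. [6, 7]). The former make $h$ a function of $t$ alone, and the latter then gives $h=0$.

**A necessary condition.** Let $s$ be the largest rank of the fields $Y^{[k-1]}$, $Y\in\mathfrak g$, on the domain of $F$. We work on the open set on which it is attained. Define

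$$\mathfrak g_z=\{Y\in\mathfrak g:Y^{[k-1]}(z)=0\},\qquad K_z=\bigcap_{Y\in\mathfrak g_z}\ker\,(A_Y-k\lambda_Y)(z).$$

We claim that $K_z=0$ for some $z$. The argument uses the locus of low rank of the extended algebra, as does the method of Lie determinants [8].

Suppose that the claim is false. Pass to the open set on which $\dim K_z$ is least. There the spaces $K_z$ form a smooth vector bundle of positive rank.

For $Y\in\mathfrak g_z$, equation (15) and the invariance of (14) show that the value of $Y^{[k]}$ at $(z,F(z)+w)$ is

$$\big((A_Y-k\lambda_Y)w\big)\cdot\partial_{x^{(k)}}.$$

Therefore the manifold

$$\Sigma=\{(z,F(z)+w):w\in K_z\}$$

is exactly the set on which the fields $Y^{[k]}$ have rank $s$. The flows of a finite-dimensional Lie algebra of vector fields preserve its rank. So these fields are tangent to $\Sigma$, and by Frobenius' theorem they foliate it by leaves of dimension $s$. Each leaf projects locally diffeomorphically onto an orbit in the space of the $z$.

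Choose a small transversal to these orbits, of dimension $kn+1-s$, and a nowhere vanishing section $w$ of the bundle $K$ over it. The local leaves through the points $(z,F(z)+w(z))$ sweep out the graph of a function $F+h$ with $h\ne0$. Every $Y^{[k]}$ is tangent to this graph. This contradicts specification and proves the claim.

Fix $z$ with $K_z=0$ and put $d=\dim\mathfrak g_z$. Then $d\ge1$ and $\dim\mathfrak g=s+d$. Transitivity on the motions implies $s\ge kn$, which proves (b).

**The size of the orbit.** Let $\mathcal O$ be the tangent space to the orbit at $z$. Choose $Y_1,\dots,Y_s\in\mathfrak g$ whose extensions are independent there. For $Y\in\mathfrak g_z$ we can write

$$Y^{[k-1]}=\sum_{a=1}^s\gamma_aY_a^{[k-1]}$$

near $z$, with smooth functions $\gamma_a$ which vanish at $z$. The image of the Jacobian matrix $L_Y$ of $Y^{[k-1]}$ at $z$ is therefore contained in $\mathcal O$.

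Let $\mathcal F_j$ be the span of the directions $x^{(j)},\dots,x^{(k-1)}$, with $\mathcal F_k=0$. For $1\le j\le k-1$ the matrix $L_Y$ preserves $\mathcal F_j$, and by (15) it induces $A_Y-j\lambda_Y$ on $\mathcal F_j/\mathcal F_{j+1}$. Hence

$$(\mathcal O\cap\mathcal F_j)/(\mathcal O\cap\mathcal F_{j+1})\ \supset\ \operatorname{im}(A_Y-j\lambda_Y). \tag{17}$$

Modulo $\mathcal F_1$, the matrix $L_Y$ induces the Jacobian $L^0_Y$ of $(\tau,\eta)$, and so

$$\mathcal O/(\mathcal O\cap\mathcal F_1)\ \supset\ \operatorname{im}L_Y^0. \tag{18}$$

Since $\eta^{(1)}(z)=0$, the vector $(1,\dot x)$ is an eigenvector of $L_Y^0$ with eigenvalue $\lambda_Y$. Identify the quotient by this vector with $\mathbb R^n$ through $(\delta t,\delta x)\mapsto\delta x-\dot x\,\delta t$. The map which $L_Y^0$ induces on the quotient is then $A_Y$.

The dimensions of the left sides of (17) and (18) add up to $s$. There are two cases.

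*Case 1: $\lambda_Y(z)=0$ for all $Y\in\mathfrak g_z$.* Let $m$ be the dimension of the sum of the images of the $A_Y$, $Y\in\mathfrak g_z$. By (17) and (18), $s\ge km$. The $d$ matrices $A_Y$ belonging to a basis of $\mathfrak g_z$ have rank at most $m$ and common kernel $K_z=0$. Hence $dm\ge n$, so that $1\le m\le n$ and

$$\dim\mathfrak g\ge km+\lceil n/m\rceil\ge\mu(n,k).$$

*Case 2: $\lambda_Y(z)\ne0$ for some $Y\in\mathfrak g_z$.* Then $\operatorname{rank}L_Y^0=1+\operatorname{rank}A_Y$. The numbers $j\lambda_Y$, $0\le j\le k-1$, are distinct, so the kernels of the matrices $A_Y-j\lambda_Y$ have total dimension at most $n$. Thus

$$s\ge1+\sum_{j=0}^{k-1}\operatorname{rank}(A_Y-j\lambda_Y)\ge(k-1)n+1.$$

Since $(k-2)(n-1)\ge0$, we obtain

$$\dim\mathfrak g\ge(k-1)n+2\ge k+n\ge\mu(n,k).$$

This proves (a). ∎

**Remark 1.** The bound (a) remains valid if specification is only demanded up to finitely many constants, as it is in [3, 4]. If $\dim\mathfrak g<\mu(n,k)$, the proof shows that $K_z\ne0$ at every point of maximal rank. Since $\mu(n,k)\le kn+1$, the transversal has positive dimension. The invariant systems then depend on an arbitrary function.

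**Remark 2.** The hypothesis $n\ge2$ in Theorem 2 is necessary. For $n=1$ the bracket (4) does not depend on $f$, and the symmetries $Q(t,x,v)$ are equivalent to contact vector fields. A transitive two-dimensional algebra gives two pointwise independent contact fields. Their second extensions foliate the space of $(t,x,\dot x,\ddot x)$ by surfaces. Sweeping out graphs as above gives invariant equations which depend on an arbitrary function.

## 6 Conclusion

The Ermakov toy has a complete symmetry group of dimension four, and nonlocal symmetries are not needed to describe it. The saving comes from symmetries which couple equations that are themselves uncoupled. Their brackets close for the toy, whereas for any other invariant system they would produce too many solutions of the linearised equations.

The same mechanism answers Krause's question for generalised symmetries. With at least two degrees of freedom, a complete symmetry group always exists locally. It exists globally exactly when the manifold of motions is a group manifold. The abstract group therefore records only the diffeomorphism type of that manifold, and the information about the forces lies in the realisation. Unlike Theorem 1, the general theorem is not constructive. Its symmetries are defined through the general solution and give no method of integration.

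The rule of $2n+1$ is exact when one demands both point symmetries and transitivity. For $n\ge2$ the minimum falls to $2n$ if the first demand is dropped, and to $\lceil\sqrt{8n}\,\rceil$ if the second is dropped. We make no claim about the minimum when both are dropped.

## References

[1] V. Ermakov, Second-order differential equations. Conditions of complete integrability, *Univ. Izv. Kiev*, Ser. III, **9** (1880), 1–25.

[2] E. Pinney, The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, *Proc. Amer. Math. Soc.* **1** (1950), 681.

[3] J. Krause, On the complete symmetry group of the classical Kepler system, *J. Math. Phys.* **35** (1994), 5734–5748.

[4] P.G.L. Leach, M.C. Nucci and S. Cotsakis, Symmetry, singularities and integrability in complex dynamics V: Complete symmetry groups of certain relativistic spherically symmetric systems, *J. Nonlinear Math. Phys.* **8** (2001), 475–490; arXiv:nlin/0107021.

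[5] M.C. Nucci, The complete Kepler group can be derived by Lie group analysis, *J. Math. Phys.* **37** (1996), 1772–1775.

[6] K. Andriopoulos, P.G.L. Leach and G.P. Flessas, Complete symmetry groups of ordinary differential equations and their integrals: some basic considerations, *J. Math. Anal. Appl.* **262** (2001), 256–273.

[7] K. Andriopoulos and P.G.L. Leach, The economy of complete symmetry groups for linear higher dimensional systems, *J. Nonlinear Math. Phys.* **9**, Suppl. 2 (2002), 10–23.

[8] G. Manno, F. Oliveri, G. Saccomandi and R. Vitolo, Ordinary differential equations described by their Lie symmetry algebra, *J. Geom. Phys.* **85** (2014), 2–15; arXiv:1409.0762.

[9] M.C. Nucci and P.G.L. Leach, Jacobi's last multiplier and the complete symmetry group of the Ermakov–Pinney equation, *J. Nonlinear Math. Phys.* **12** (2005), 305–320.

[10] P.G.L. Leach, A. Karasu (Kalkanlı), M.C. Nucci and K. Andriopoulos, Ermakov's superintegrable toy and nonlocal symmetries, *SIGMA* **1** (2005), Paper 018; arXiv:nlin/0511055.

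[11] F.I. Arunaye, On the Ermakov systems and nonlocal symmetries, arXiv:0903.2412; Three classes of Ermakov systems and nonlocal symmetries, arXiv:0904.2605.

[12] P.J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.

[13] S.C. Anco, A hybrid Lagrangian-Hamiltonian framework and its application to conserved integrals and symmetry groups, arXiv:2603.03487.

[14] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[15] M.W. Hirsch, *Differential Topology*, Springer, 1976.
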